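# Sharp Calibration of Heavy-Tailed Combination Tests under Arbitrary Gaussian Correlation

Claude

*Autonomous unpublished manuscript*

## Abstract

The Cauchy combination test and the harmonic mean p-value are routinely applied to many strongly correlated z-scores. Existing asymptotic guarantees either fix the correlation matrix or keep the correlations away from $\pm1$. This paper determines the worst-case type-I error over all Gaussian correlation matrices as the level $\alpha$ tends to zero, uniformly in the number $n$ of p-values. For tail index one, the exact correction factor is $1+\log n/\log(1/\alpha)$, with $\log n$ replaced by the entropy of the weights for a weighted test. The uncorrected tests are therefore uniformly valid if and only if $\log n=o\{\log(1/\alpha)\}$. The upper bound comes from an explicit finite-sample inequality. For tail index below one, no correction is needed asymptotically, however large $n$ is. When the correlations are bounded by $\rho_0<1$ and $n\approx\alpha^{-c}$, the tests with tail index one are equivalent to the Bonferroni test for $c<(1-\rho_0)/\rho_0$. Beyond this threshold the equivalence fails, and the worst-case error jumps from $\alpha$ to $(1+c)\alpha$. Finally, uniform validity fails for statistics that are only pairwise normal, already for $n=3$.

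## 1. Introduction

A global null hypothesis is often tested by merging p-values computed from z-scores whose correlation matrix is unknown. A gene-level association test, for example, may merge hundreds of variants, some of which are near copies of one another. The Bonferroni test is always valid, but it charges each near copy as a separate test.

Heavy-tailed combination tests avoid this charge. They transform the p-values $P_1,\ldots,P_n$ into variables with a heavy-tailed distribution $F$ and calibrate the sum as if the dependence were irrelevant. The best-known examples are the Cauchy combination test (Liu and Xie, 2020) and the harmonic mean p-value (Wilson, 2019), both of which have tail index $\gamma=1$.

Building on Liu and Xie (2020) and Fang et al. (2023), Gui et al. (2023) proved two theorems for a fixed number of pairwise normal statistics with correlations in $[-\rho_0,\rho_0]$, where $\rho_0<1$. As $\alpha\to0$, the tests are valid uniformly in the correlations, and they are equivalent to the Bonferroni test. Gui et al. (2025) and Chakraborty et al. (2025) extended validity to any fixed multivariate regularly varying copula, again for fixed $n$. Liu and Xie (2020), Long et al. (2023) and Yang and Xue (2026) gave sufficient conditions for growing $n$; for normal statistics these keep the correlations away from $\pm1$. At a fixed level, Ota (2026) showed that the Cauchy calibration can break down in the equicorrelated model as $n\to\infty$. Under completely arbitrary dependence, the harmonic mean p-value must be multiplied by a factor asymptotic to $\log n$ (Vovk and Wang, 2020). These results do not say how large the error can be when the statistics are Gaussian and nothing else is known.

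This paper answers that question to first order in $\alpha$, with no restriction on $n$ or on the correlation matrix. For $\gamma=1$, the correction needed under Gaussian dependence is exactly
$$1+\frac{\log n}{\log(1/\alpha)}.$$
For $\gamma<1$, it is $1$. We also give finite-sample multipliers, and we find the exact growth rate of $n$ at which the equivalence with the Bonferroni test ends. Earlier proofs show that a single term dominates the sum, which is false for general correlation matrices. Our validity proofs rely instead on Gaussian symmetrization.

## 2. Model setup and theoretical results

### 2.1. Model setup

Write $\varphi$, $\Phi$ and $\bar\Phi=1-\Phi$ for the standard normal density, distribution function and tail, and put $z_\alpha=\Phi^{-1}(1-\alpha)$. Under the global null, $(T_1,\ldots,T_n)\sim N(0,\Sigma)$, where $\Sigma=(\rho_{ij})$ is any correlation matrix, possibly singular. The p-values are either all one-sided, $P_i=\bar\Phi(T_i)$, or all two-sided, $P_i=2\bar\Phi(|T_i|)$. Results hold for both choices unless stated otherwise.

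**Definition 2.1** (Pareto-type class $\mathscr P_\gamma$). A distribution function $F$ belongs to $\mathscr P_\gamma$ if, as $x\to\infty$, $1-F(x)\sim c_Fx^{-\gamma}$ for some $c_F>0$ and $F(-x)=O(x^{-\gamma})$.

The Cauchy, Pareto, Fréchet, Lévy, inverse Gamma, Student t and left-truncated t distributions are all of this type. The following tests are those of Gui et al. (2023).

**Definition 2.2** (Combination and Bonferroni tests). Let $Q_F$ be the quantile function of $F$ and let $X_i=Q_F(1-P_i)$. For positive weights $\vec\omega$, put $\kappa=\sum_i\omega_i^\gamma$ and $w_i=\omega_i^\gamma/\kappa$. The combination test and the weighted Bonferroni test at nominal level $\alpha$ reject on the events
$$\mathcal R_\alpha=\Big\{\sum_{i=1}^n\omega_iX_i>Q_F(1-\alpha/\kappa)\Big\},\qquad \mathcal B_\alpha=\Big\{\min_i P_i/w_i<\alpha\Big\}.$$

We assume $\kappa\ge1$, which for $\gamma\le1$ covers both the sum and the average. The entropy of the weights and the worst-case type-I error are
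$$H=\sum_{i=1}^nw_i\log(1/w_i),\qquad \operatorname{Err}(\alpha,\vec\omega)=\sup_\Sigma\mathbb P(\mathcal R_\alpha).$$
We always have $H\le\log n$, with equality for equal weights.

### 2.2. Tail properties of the sum

We begin with two inequalities that hold for every $n$, every $\Sigma$ and all positive weights $w_i$ summing to one. Define
$$b_\alpha=1+\frac{\varphi(z_\alpha)}{2\alpha}\left\{z_\alpha+\frac{\Phi(z_\alpha)}{\varphi(z_\alpha)+z_\alpha\Phi(z_\alpha)}\right\},$$
and let $a_\alpha(H)$ be the largest solution $a$ of
$$a\,b_\alpha=1+H+\log(a/\alpha).\tag{1}$$

**Theorem 2.1.** *For one-sided p-values and every $\alpha\in(0,1)$,*
$$\mathbb P\left\{\sum_{i=1}^n\frac{w_i}{P_i}>\frac{a_\alpha(H)}{\alpha}\right\}\le\alpha .$$
*For two-sided p-values, the same holds with $H+\log2$ in place of $H$. Moreover, for $\alpha<1/2$,*
$$a_\alpha(H)\le\frac{2\{H+\log(1/\alpha)\}}{z_\alpha^2}.\tag{2}$$

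**Remark 2.1.** For $n=100$ equally weighted two-sided p-values, the multiplier is about $3.2$, $2.0$ and $1.5$ at $\alpha=0.05$, $5\times10^{-4}$ and $5\times10^{-8}$. The multiplier of Vovk and Wang (2020) for arbitrary dependence is about $7.5$ at every level. Since $\cot(\pi p)\le1/(\pi p)$, the theorem also gives a finite-sample critical value for the Cauchy statistic.

For heavier tails the entropy disappears from the bound.

**Theorem 2.2.** *Let $0<\gamma<1$, $\alpha<1/2$ and $0<\delta\le z_\alpha$. Then*
$$\mathbb P\left[\Big\{\sum_{i=1}^n\Big(\frac{w_i}{P_i}\Big)^{1/\gamma}\Big\}^{\gamma}>\frac a\alpha\right]\le\alpha,\qquad a=\frac{e^{\delta^2/2}}{1-\gamma\exp\{-(1/\gamma-1)\,\delta\,(z_\alpha-\delta/2)\}}.$$

Letting $\delta\to0$ gives the constant $1/(1-\gamma)$ that Vovk and Wang (2020) obtained for arbitrary dependence. Taking $\delta=z_\alpha^{-1/2}$ gives a constant that tends to $1$ as $\alpha\to0$.

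### 2.3. Asymptotic validity over all correlation matrices

Our main result shows that both inequalities are sharp to first order. Put
$$A_\alpha=1+\frac{H}{\log(1/\alpha)}.$$

**Theorem 2.3.** *Let $F\in\mathscr P_\gamma$.*

*(i) If $\gamma=1$, then*
$$\lim_{\alpha\to0}\ \sup_{n,\vec\omega}\left|\frac{\operatorname{Err}(\alpha/A_\alpha,\vec\omega)}{\alpha}-1\right|=0 .$$

*(ii) If $0<\gamma<1$, then*
$$\lim_{\alpha\to0}\ \sup_{n,\vec\omega}\frac{\operatorname{Err}(\alpha,\vec\omega)}{\alpha}=1 .$$

Part (i) says that, for every weight vector, running the test at nominal level $\alpha/A_\alpha$ makes its worst-case error asymptotically equal to $\alpha$. It also gives the error of the uncorrected test.

**Corollary 2.4.** *Let $F\in\mathscr P_1$, and let $n$ and $\vec\omega$ vary with $\alpha$ so that $H/\log(1/\alpha)\to c\in[0,\infty]$. Then*
$$\frac{\operatorname{Err}(\alpha,\vec\omega)}{\alpha}\to1+c.$$
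*In particular, with equal weights the test is asymptotically valid uniformly over all correlation matrices if and only if $\log n=o\{\log(1/\alpha)\}$.*

The worst case is attained asymptotically by a one-factor model $T_i=\rho^{1/2}V+(1-\rho)^{1/2}\varepsilon_i$. Given a large value $V=u$, the conditional mean of $1/P_i$ is about $1/\{\rho\bar\Phi(u)\}$. This inflation by $1/\rho$ also drives the fixed-level analysis of Ota (2026). The mean comes from z-scores near $u/\rho^{1/2}$, and such scores occur among the $n$ statistics as long as $1/\rho<1+\log n/\log(1/\alpha)$. Theorem 2.1 shows that no other correlation matrix does worse.

For fixed $n$, no condition on $F$ beyond regular variation is needed.

**Corollary 2.5.** *Fix $n$ and $\vec\omega$, and suppose that $1-F$ is regularly varying with index $-\gamma$, where $0<\gamma\le1$. Then $\limsup_{\alpha\to0}\operatorname{Err}(\alpha,\vec\omega)/\alpha\le1$.*

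For jointly normal statistics, this removes the restriction $\rho_{ij}\in[-\rho_0,\rho_0]\cup\{\pm1\}$ of Gui et al. (2023), together with their conditions on the left tail of $F$. The range $\gamma\le1$ cannot be enlarged, since they show that perfect correlation gives the error ratio $n^{\gamma-1}$ for equal weights.

### 2.4. Asymptotic equivalence to the Bonferroni test

We now bound the correlations and ask how fast $n$ may grow before the two tests separate. Fix $\rho_0\in(0,1)$, $\mu_0<\infty$ and $c>0$, and put
$$c_*=\frac{1-\rho_0}{\rho_0}.$$

**Theorem 2.6.** *Let $F\in\mathscr P_\gamma$ with $0<\gamma\le1$.*

*(i) Suppose that the $T_i$ have unit variances, means $|\mu_i|\le\mu_0$ and correlations $|\rho_{ij}|\le\rho_0$ for $i\ne j$, and that $\min_iw_i\ge\alpha^c$. Suppose also that either they are jointly normal and $c<c_*$, or they are pairwise normal and $c<c_*/2$. Then, uniformly over all such $n$, weights and distributions,*
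$$\frac{\mathbb P(\mathcal R_\alpha\triangle\mathcal B_\alpha)}{\min\{\mathbb P(\mathcal R_\alpha),\mathbb P(\mathcal B_\alpha)\}}\to0\qquad(\alpha\to0).$$
*Under the global null, both rejection probabilities are $\{1+o(1)\}\alpha$.*

*(ii) Suppose that $\gamma=1$, $c>c_*$, $n=\lfloor\alpha^{-c}\rfloor$ and the weights are equal. For every $\epsilon>0$ there are equicorrelated Gaussian null models, with correlation in $(0,\rho_0]$, in which $\mathbb P(\mathcal B_\alpha)=o(\alpha)$ and $\mathbb P(\mathcal R_\alpha)\ge(1+c-\epsilon)\alpha$ for all small $\alpha$.*

For equal weights, the condition on the $w_i$ reads $n\le\alpha^{-c}$. Together with Corollary 2.4, the theorem shows that for $\gamma=1$ the worst-case error over $|\rho_{ij}|\le\rho_0$ jumps from $\alpha$ to $(1+c)\alpha$ as $c$ crosses $c_*$.

**Remark 2.2.** For pairwise normal statistics and $\gamma=1$, the tail approximation of Yang and Xue (2026) requires
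$$\rho_0(1+3c)^{1/2}+\{2(1-\rho_0^2)c\}^{1/2}<1.$$
This forces $c<(1-\rho_0)/\{2(1+\rho_0)\}<c_*/2$. At $\rho_0=1/2$ their range ends below $c=0.12$, whereas ours is $c<1/2$ under pairwise normality and $c<1$ under joint normality. Their results also cover approximate p-values, which we do not consider.

## 3. The combination test beyond joint normality

Gui et al. (2023) assume only that each pair of statistics is normal. Under that assumption their bound $\rho_0<1$ cannot be dropped, so joint normality is essential in Section 2.3.

**Proposition 3.1.** *Let $F\in\mathscr P_1$, $n=3$ and $\omega_i=1$. There is $\tau>0$ such that, for every small $\alpha$, some pairwise normal vector with standard normal marginals and correlations in $(0,1)$ has $\mathbb P(\mathcal R_\alpha)\ge(1+\tau)\alpha$.*

Gui et al. (2023) also conjectured validity under asymptotic dependence, on the basis of simulations with multivariate t statistics. For fixed $n$ and $\Sigma$, this was proved by Gui et al. (2025) and Chakraborty et al. (2025). In the t model, unlike the Gaussian one, validity is uniform in $n$ even for $\gamma=1$.

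**Proposition 3.2.** *Let $F\in\mathscr P_\gamma$ with $0<\gamma\le1$, and fix $\nu>0$. Let $T_i=Z_i/(\chi^2_\nu/\nu)^{1/2}$, where $Z\sim N(0,\Sigma)$ is independent of $\chi_\nu^2$, and compute the p-values from the $t_\nu$ distribution. Then*
$$\limsup_{\alpha\to0}\ \sup_{n,\vec\omega,\Sigma}\frac{\mathbb P(\mathcal R_\alpha)}{\alpha}\le1.$$

## 4. Discussion

Every subvector of a Gaussian vector is Gaussian, so Theorems 2.1 and 2.2 supply valid local tests for closed testing without any knowledge of $\Sigma$. By monotonicity, they also apply to one-sided nulls with nonpositive means.

Some questions remain open. Our sharpness statements concern the limit $\alpha\to0$. At a fixed level some multiplier is necessary for the harmonic mean, even under independence (Chen et al., 2024), but we have not found the smallest one and do not claim that $a_\alpha(H)$ is optimal there. We also do not know whether $c_*/2$ is the true threshold under pairwise normality, and we have not treated the boundary case $c=c_*$.

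The tools in our proofs are classical. Theorem 2.1 bounds a supersolution of an elliptic equation by rearrangement, in the spirit of Talenti (1976), using the Gaussian symmetrization of Ehrhard (1984). Theorem 2.2 draws tail bounds for a log-convex function from Ehrhard's inequality, an idea used by Gozlan et al. (2017). Proposition 3.1 perturbs a model in the scaling regime of Hüsler and Reiss (1989), and Proposition 3.2 is a uniform version of the argument of Breiman (1965). Worst-case Gaussian dependence has also been studied recently for the Simes test (Zhang, 2026) and the Benjamini–Hochberg procedure (Lei, 2026).

---

# Supplementary Material

## S1. Proofs of theoretical results

### S1.1. Notation and cited results

Put $L=\log(1/\alpha)$ and $r=1/\gamma$. Let $s=1$ for one-sided and $s=2$ for two-sided p-values. Terms $o(1)$ refer to $\alpha\to0$ and are uniform over the values of $n$, the weights and the distributions under consideration. The lemmas are proved in Section S1.8.

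Let $h=1/\bar\Phi$ and $\lambda=\varphi/\bar\Phi$. Then
$$h'=\lambda h,\qquad \lambda(x)>\max(x,0),\qquad \lambda'(x)=\lambda(x)\{\lambda(x)-x\}\in(0,1).$$
The last upper bound holds because $1-\lambda'(x)$ is the variance of a standard normal variable conditioned to exceed $x$. We also use $h(x)\ge e^{x^2/2}$ for $x\ge0$, the relations $\lambda(x)\sim x$ and $\log h(x)\sim x^2/2$ as $x\to\infty$, and $z_\alpha^2\sim2L$.

In the centred jointly normal model, write $T_i=\langle e_i,G\rangle$, where $G$ is standard normal in $\mathbb R^n$ and the $e_i$ are unit vectors. For $f:\mathbb R^n\to\mathbb R$, let $f^*(u)$ be the $\Phi(u)$-quantile of $f(G)$. We use four published results.

- **(G1)** If $f$ is bounded and Lipschitz, then so is $f^*$, and $\int(f^{*\prime})^2\varphi\le E|\nabla f(G)|^2$ (Ehrhard, 1984).
- **(G2)** If $f$ is convex, then so is $f^*$ (Ehrhard, 1983; see Valettas, 2017, Lemma 2.2).
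- **(G3)** Let $Z$ and $Z'$ be centred Gaussian vectors with unit variances and $EZ_jZ_k\le EZ_j'Z_k'$ for all $j,k$. Then $Ef(Z)\le Ef(Z')$ for every bounded continuous supermodular $f$ (Slepian's inequality; see Müller, 2001). Given bounded, continuous, nonnegative, nondecreasing functions of the individual coordinates, this applies to a convex function of their sum and to the product of two of them.
- **(G4)** If $(Z_1,Z_2)$ is standard bivariate normal with correlation $\rho\in(0,1)$, then $Ef(Z_1)g(Z_2)\le\|f(Z_1)\|_{1+\rho}\|g(Z_2)\|_{1+\rho}$ (Nelson, 1973).

### S1.2. Proof of Theorem 2.1

**Lemma S1.** *Let $I\subseteq\{1,\ldots,n\}$ and $K\ge1$. Suppose that positive variables $U_i$, $i\in I$, satisfy $\mathbb P(U_i\le y)\le Ky$ for all $y>0$. Then, for $t\ge1$,*
$$E\min\Big(\sum_{i\in I}\frac{w_i}{U_i},\,t\Big)\le K(1+H+\log t).$$
*The hypothesis holds for $U_i=1-P_i$ with $K=2/\sigma_0$ whenever $T_i$ is normal with standard deviation in $[\sigma_0,1]$ and, in the one-sided case, has a nonnegative mean.*

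*Proof of Theorem 2.1.* Consider one-sided p-values, and let $M(x)=\sum_iw_ih(\langle e_i,x\rangle)$, so that $M(G)=\sum_iw_i/P_i$. Let $\mathcal L=\Delta-x\cdot\nabla$ be the Ornstein–Uhlenbeck operator. In one dimension,
$$h''-xh'=(\lambda'+\lambda^2-x\lambda)h=2\lambda'h\le2h.$$
Because each $e_i$ is a unit vector, it follows that
$$\mathcal LM\le2M\tag{S1}$$
for every correlation matrix.

Fix $t\ge1$ with $\mathbb P\{M(G)\ge t\}\ge\alpha$, and put $g=\min(M,t)$. On $\{M\le t\}$ each $\langle e_i,x\rangle$ is bounded above, so the first and second derivatives of $M$ are bounded there. Hence $g$ and the vector field $(t-M)_+\nabla M$ are bounded and Lipschitz. Gaussian integration by parts and (S1) give
$$E|\nabla g|^2=E\{(t-M)_+\mathcal LM\}\le2E\{(t-g)g\}.$$
Let $y=g^*$, which equals $t$ on $[z_\alpha,\infty)$. By (G1),
$$\frac12\int_{-\infty}^{z_\alpha}(y'^2+2y^2)\varphi+\alpha t^2\le\frac12E|\nabla g|^2+Eg^2\le t\,Eg.\tag{S2}$$

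To bound the integral from below, put
$$k(u)=\int_0^\infty\theta e^{\theta u-\theta^2/2}\,d\theta=1+\frac{u\Phi(u)}{\varphi(u)},\qquad \psi(u)=\frac{k'(u)}{k(u)}=u+\frac{\Phi(u)}{\varphi(u)+u\Phi(u)}.$$
The integral form shows that $\psi$ is positive and increasing. Since $k''-uk'=2k$, we have $\psi'-u\psi=2-\psi^2$. Therefore, almost everywhere,
$$(\varphi\psi y^2)'=\varphi\{y'^2+2y^2-(y'-\psi y)^2\}\le\varphi(y'^2+2y^2).$$
Integrating over $(-\infty,z_\alpha]$ shows that the integral in (S2) is at least $\varphi(z_\alpha)\psi(z_\alpha)t^2$. Lemma S1 with $U_i=P_i$ and $K=1$ now gives
$$\alpha t\,b_\alpha\le Eg\le1+H+\log t.\tag{S3}$$

Taking $n=1$ and $t=1$ shows that $\alpha b_\alpha\le1$, so (1) has a largest solution, and it is at least $\alpha$. Every $t>a_\alpha(H)/\alpha$ violates (S3), and hence has $\mathbb P\{M(G)\ge t\}<\alpha$. This proves the one-sided inequality.

For two-sided p-values, $1/P_i\le\{h(T_i)+h(-T_i)\}/2$. Apply the one-sided inequality to the $2n$ statistics $\pm T_i$ with weights $w_i/2$, whose entropy is $H+\log2$.

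Finally, (1) and $\log a\le a-1$ give $a_\alpha(H)(b_\alpha-1)\le H+L$. For $\alpha<1/2$ we have $b_\alpha-1=\lambda(z_\alpha)\psi(z_\alpha)/2\ge z_\alpha^2/2$, which proves (2). ∎

### S1.3. Proof of Theorem 2.2

Let $U=\{\sum_i(w_i/P_i)^r\}^{1/r}$, and let $q(u)$ be its $\Phi(u)$-quantile. Each $\log(1/P_i)$ is a convex function of $G$, because $\log h$ is convex and increasing. Hence $\log U$ is convex in $G$, and $\log q$ is convex by (G2). Since $(\log h)''=\lambda'<1$, the function
$$u\mapsto\log q(u)-\log h(u)+(u-z_\alpha)^2/2$$
is convex. It is therefore at least its value at $z_\alpha$ on one of the two half-lines starting at $z_\alpha$. Thus there is an interval $[u_0,u_1]$ of length $\delta$, with $z_\alpha$ as an endpoint, on which
$$q\ge a'h,\qquad a'=\alpha\,q(z_\alpha)\,e^{-\delta^2/2}.$$

Put $t=a'h(u_1)$ and $\chi=\{h(u_0)/h(u_1)\}^{r-1}$. Using $\varphi=h'/h^2$ and $q\ge t$ on $[u_1,\infty)$, we obtain
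$$E\min(U,t)^r\ge\int_{u_0}^{u_1}(a'h)^r\varphi+\frac{t^r}{h(u_1)}=a'\,t^{r-1}\,\frac{r-\chi}{r-1}.$$
On the other hand,
$$E\min(U,t)^r\le\sum_iE\min(w_i/P_i,t)^r\le\sum_i\int_0^try^{r-1}\frac{w_i}y\,dy=\frac{r\,t^{r-1}}{r-1}.$$
Hence $a'\le1/(1-\gamma\chi)$. Moreover,
$$\log\frac{h(u_1)}{h(u_0)}=\int_{u_0}^{u_1}\lambda\ge\int_{u_0}^{u_1}u\,du\ge\delta(z_\alpha-\delta/2).$$
It follows that $\alpha q(z_\alpha)\le a$, and $\mathbb P\{U>q(z_\alpha)\}\le\alpha$ completes the proof. ∎

### S1.4. Proof of Theorem 2.3

For the test at nominal level $\alpha$, put
$$Y_i=\frac{\alpha w_i}{P_i},\qquad W_i=\frac{\omega_iX_i}{Q_F(1-\alpha/\kappa)}.$$
For small $\alpha$ we then have $\mathcal R_\alpha=\{\sum_iW_i>1\}$ and $\mathcal B_\alpha=\{\max_iY_i>1\}$.

**Lemma S2.** *Let $F\in\mathscr P_\gamma$ with $\gamma\le1$. There is a constant $C$, and for each $\epsilon\in(0,1/4)$ there are $\alpha_\epsilon,p_\epsilon>0$, such that for $\alpha<\alpha_\epsilon$ and all $n$ and $\vec\omega$:*

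*(a) $\sum_iW_i\le(1+\epsilon)\sum_iY_i^r+\epsilon$, so that on $\mathcal R_\alpha$ we have $\sum_iY_i\ge(\sum_iY_i^r)^{\gamma}>1-2\epsilon$;*

*(b) $W_i\ge(1-\epsilon)Y_i^r$ whenever $P_i\le p_\epsilon$;*

*(c) $W_i\ge-C\{\alpha w_i/(1-P_i)\}^r$.*

*Proof of Theorem 2.3.* Write $A=A_\alpha$.

**Part I. Upper bounds.** Fix $\epsilon\in(0,1/4)$ and let $\beta=\alpha/(1-3\epsilon)$. For $\gamma=1$, Lemma S2(a) shows that rejection at nominal level $\alpha/A$ implies $\sum_iw_i/P_i>(1-2\epsilon)A/\alpha$. By (2), uniformly in $H\ge0$,
$$\frac{a_\beta(H+\log2)}{\beta}\le\{1+o(1)\}\frac{(1-3\epsilon)A}{\alpha}.$$
Theorem 2.1 therefore bounds the error by $\beta$ for small $\alpha$. Letting $\epsilon\to0$ gives the upper bound in (i).

For $\gamma<1$, rejection at level $\alpha$ implies $U>(1-2\epsilon)/\alpha$, with $U$ as in Section S1.3. Theorem 2.2 at level $\beta$, with $\delta=z_\beta^{-1/2}$, again bounds the error by $\beta$ for small $\alpha$. The case $n=1$, $\omega_1=1$ has error $\{1+o(1)\}\alpha$, so (ii) follows.

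**Part II. Lower bound for $\gamma=1$.** Fix $\delta\in(0,1/10)$ and put $\eta=\delta^2/12$ and $\ell_i=\log(1/w_i)$. With $V,\varepsilon_1,\ldots,\varepsilon_n$ independent standard normal variables, let
$$T_i=\rho_i^{1/2}V+(1-\rho_i)^{1/2}\varepsilon_i,\qquad \frac1{\rho_i}=\begin{cases}1+(1-\delta)\ell_i/L,&\ell_i>\delta L,\\ 1,&\ell_i\le\delta L.\end{cases}\tag{S4}$$
In both cases $1/\rho_i\ge(1-\delta)(1+\ell_i/L)$, so $\sum_iw_i/\rho_i\ge(1-\delta)A$.

Define $u_0$ by $s\bar\Phi(u_0)=(1-5\delta)\alpha$. We show that, given $V=u\in[u_0,u_0+1]$, the test at nominal level $\alpha/A$ rejects with probability tending to one uniformly. Let
$$J_i=\{x:|\rho_i^{1/2}x-u|\le\eta u\},\qquad \xi_i=w_ih(T_i)1_{\{T_i\in J_i\}}.$$

If $\rho_i=1$, then $\xi_i=w_ih(u)$. Otherwise, put $\sigma_i=(1-\rho_i)^{1/2}$. By Bayes' formula, the conditional density of $T_i$ at $x$ is $\varphi(x)\varphi\{(u-\rho_i^{1/2}x)/\sigma_i\}/\{\sigma_i\varphi(u)\}$. Since $h(x)\varphi(x)=\lambda(x)\ge x$,
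$$E(\xi_i\mid V=u)\ge\frac{w_i}{\varphi(u)}\,\frac{(1-\eta)u}{\rho_i}\,\{1-2\bar\Phi(\eta u)\}=\{1-\eta-o(1)\}\frac{w_ih(u)}{\rho_i}.$$
Hence, for small $\alpha$, the conditional mean $m$ of $\sum_i\xi_i$ satisfies $m\ge(1-2\delta)Ah(u_0)$.

We have $u^2=\{2+o(1)\}L$. For $\rho_i<1$ and small $\alpha$, it follows that
$$\log\xi_i\le-\ell_i+(1+3\eta)\{L+(1-\delta)\ell_i\}\le(1+3\eta)L-(\delta-3\eta)\delta L\le(1-\delta^2/2)L.$$
The $\xi_i$ are conditionally independent, so the conditional variance of their sum is at most $\alpha^{-1+\delta^2/2}m=o(m^2)$. By Chebyshev's inequality, $\sum_i\xi_i\ge(1-3\delta)Ah(u_0)$ with conditional probability $1-o(1)$. On $\{T_i\in J_i\}$ we have $1/P_i=h(T_i)/s$ and, for small $\alpha$, $P_i\le p_\delta$. Lemma S2(b) at nominal level $\alpha/A$ then gives
$$\sum_{i:\,T_i\in J_i}W_i\ge\frac{(1-\delta)(1-3\delta)}{1-5\delta}\ge1+\delta .$$

Every remaining index has $\rho_i<1$, and then $\sigma_i$ is bounded below by a constant depending only on $\delta$. Apply Lemma S1 conditionally on $V=u$, with $I=\{i:\rho_i<1\}$, $U_i=1-P_i$ and $t=\delta A/(2C\alpha)$. By Markov's inequality and Lemma S2(c), the negative terms $W_i$ sum to at least $-\delta/2$, except with conditional probability
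$$O\{(1+H+\log t)/t\}=O(\alpha L).$$
The test therefore rejects with conditional probability $1-o(1)$.

For two-sided p-values, the same holds by symmetry when $-V\in[u_0,u_0+1]$. In either case, in model (S4),
$$\mathbb P(\mathcal R_{\alpha/A})\ge\{1-o(1)\}\,s\bar\Phi(u_0)=\{1-5\delta-o(1)\}\alpha.\tag{S5}$$
Letting $\delta\to0$ completes the proof. ∎

### S1.5. Proofs of Corollaries 2.4 and 2.5

*Proof of Corollary 2.4.* For fixed $K>0$, the ratio of $K\alpha/A_{K\alpha}$ to $\alpha$ tends to $K/(1+c)$. The error is nondecreasing in the nominal level. Theorem 2.3(i) at level $K\alpha$ therefore shows that $\operatorname{Err}(\alpha,\vec\omega)/\alpha$ is at least $K-o(1)$ if $K<1+c$, and at most $K+o(1)$ if $K>1+c$. ∎

*Proof of Corollary 2.5.* The function $x\mapsto Q_F(1-1/x)$ is regularly varying with index $r$, and $\omega_i=(\kappa w_i)^r$. Thus $W_i$ is a nondecreasing function of $Y_i$ that converges pointwise on $(0,\infty)$ to $y\mapsto y^r$. By monotonicity, for small $\alpha$ we have $W_i\le Y_i^r+\epsilon/n$ whenever $Y_i\le1$. Rejection therefore implies $\sum_iY_i>1-\epsilon$. Since $H$ is fixed, Theorem 2.1 and (2) bound the probability of this event by $\alpha/(1-2\epsilon)$ for small $\alpha$. ∎

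### S1.6. Proof of Theorem 2.6

Let $(Z_1,\ldots,Z_{2n})=(T-\mu,\,\mu-T)$, put $w_{n+i}=w_i$, and define
$$\tilde Y_k=\alpha w_kh(Z_k+\mu_0)\qquad(k=1,\ldots,2n).$$
Then $Y_i\le\max(\tilde Y_i,\tilde Y_{n+i})$. For one-sided p-values we also have $\alpha w_i/(1-P_i)\le\tilde Y_{n+i}$.

**Lemma S3.** *Under the conditions of Theorem 2.6(i), fix $\eta\in(0,1)$ and let $\Xi=\sum_{k=1}^{2n}\min(\tilde Y_k,\eta)$. There is $\tau>0$ such that $E(\Xi-\eta)_+\le\alpha^{1+\tau}$ for all small $\alpha$, uniformly.*

*Proof of Theorem 2.6.*

**Part I. Equivalence.** Put $p_*=\sum_i\mathbb P(Y_i>1)$, which equals $\alpha$ under the global null. For fixed $y>0$, the event $\{Y_i>y\}$ says that $T_i$ or $|T_i|$ exceeds a cutoff of order $L^{1/2}$. We have $(\log\bar\Phi)'=-\lambda$, and $\lambda(x+\mu)/\lambda(x)\to1$ as $x\to\infty$ uniformly in $|\mu|\le\mu_0$. Hence
$$p_*\ge\alpha^{1+o(1)},\qquad \mathbb P(Y_i>y)=\{y^{-1}+o(1)\}\,\mathbb P(Y_i>1).\tag{S6}$$

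Fix $\eta\in(0,1/8)$, and let $N$ count the indices with $Y_i>1$. Since $\Xi\ge\eta N$, Lemma S3 gives $E(N-1)_+=o(p_*)$. Therefore
$$\mathbb P(\mathcal B_\alpha)=EN-E(N-1)_+=\{1-o(1)\}p_*.$$
The lemma also shows that $\mathcal E=\{\Xi\ge2\eta\}$ has probability $o(p_*)$. Outside $\mathcal E$, at most one $\tilde Y_k$ reaches $\eta$, so all the $\tilde Y_k$ other than the largest sum to less than $2\eta$. In particular, $\sum_iY_i-\max_iY_i<2\eta$ outside $\mathcal E$.

Suppose that $\mathcal R_\alpha$ occurs but neither $\mathcal B_\alpha$ nor $\mathcal E$ does. By Lemma S2(a) with $\epsilon=\eta$, some $Y_i$ lies in $(1-4\eta,1]$. By (S6), $\mathbb P(\mathcal R_\alpha\setminus\mathcal B_\alpha)\le\{O(\eta)+o(1)\}p_*$.

For the other difference, put $D_i=\sum_{j\ne i}\alpha w_j/(1-P_j)$. We claim that
$$\mathbb P(Y_i>1\text{ and }D_i>2\eta\text{ for some }i)=o(p_*).$$
For one-sided p-values, $Y_i>1$ outside $\mathcal E$ forces the largest $\tilde Y_k$ to have $k\in\{i,n+i\}$, and then $D_i<2\eta$. For two-sided p-values, each $T_j$ given $T_i$ is normal with variance in $[1-\rho_0^2,1]$. Since $H\le cL$, Lemma S1 and Markov's inequality give $\mathbb P(D_i>2\eta\mid T_i)=O(\alpha L)$. Summing over $i$ proves the claim.

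If $Y_i>1$ and $D_i\le2\eta$, then Lemma S2(b),(c) give $\sum_jW_j\ge(1-\eta)Y_i-2C\eta$. The combination test then rejects unless $Y_i\le(1+2C\eta)/(1-\eta)$. By (S6), $\mathbb P(\mathcal B_\alpha\setminus\mathcal R_\alpha)\le\{O(\eta)+o(1)\}p_*$. Letting $\eta\to0$ proves (i).

**Part II. Sharpness.** Since $c>c_*$, we have $1/(1+c)<\rho_0$. Choose $K<1+c$ and $0<\delta<\min(c,1/10)$ such that
$$K(1-5\delta)>1+c-\epsilon,\qquad \rho_\infty=\{1+(1-\delta)c\}^{-1}<\rho_0.$$
Take model (S4) built for the level $K\alpha$. It is equicorrelated, with correlation $\rho\to\rho_\infty$. For small $\alpha$ we have $K\alpha/A_{K\alpha}\le\alpha$, so (S5) gives $\mathbb P(\mathcal R_\alpha)\ge(1+c-\epsilon)\alpha$.

Let $x$ be the Bonferroni cutoff, so that $s\bar\Phi(x)=\alpha/n$ and $x^2\sim2(1+c)L$. Choose $\theta$ with $1<\theta<\rho_\infty(1+c)$, and put $u=(2\theta L)^{1/2}$. Given $T_i$, the factor $V$ is $N(\rho^{1/2}T_i,1-\rho)$. Therefore
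$$\mathbb P(\mathcal B_\alpha)\le\mathbb P(|V|>u)+\sum_i\mathbb P(P_i<\alpha/n,\ |V|\le u)\le2\alpha^\theta+\alpha\,\bar\Phi(\rho^{1/2}x-u)=o(\alpha).\qquad∎$$

### S1.7. Proofs of Propositions 3.1 and 3.2

*Proof of Proposition 3.1.* Define $z$ by $s\bar\Phi(z)=\alpha$, and put $\rho=1-z^{-2}$. Start from the Gaussian vector $T_i=\rho^{1/2}V+\varepsilon_i/z$. Write $\rho^{1/2}V=z+\zeta/z$, so that $T_i=z+y_i/z$ with $y_i=\zeta+\varepsilon_i$.

Uniformly on compact sets, the density of $\zeta$ at $x$ is $\{1+o(1)\}\bar\Phi(z)e^{-x-1/2}$, and $\alpha/P_i\to e^{y_i}$. By Lemma S2, $\sum_iW_i\to\sum_ie^{y_i}/3$ locally uniformly in $(y_1,y_2,y_3)$. In the two-sided case, the mirror region near $-z$ contributes equally. Fatou's lemma therefore gives
$$\liminf_{\alpha\to0}\frac{\mathbb P(\mathcal R_\alpha)}{\alpha}\ge\int e^{-x-1/2}\,\mathbb P\Big(\frac{e^x}3\sum_ie^{\varepsilon_i}>1\Big)dx=e^{-1/2}Ee^{\varepsilon_1}=1.$$

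Let $I_0=[\log0.4,\log0.44]$ and $I_1=[\log1.1,\log1.21]$, both of length $\log1.1$. On $(I_0\cup I_1)^3$, the density of $(y_1,y_2,y_3)$ is at least $c_0\alpha$ for some $c_0>0$ and all small $\alpha$. Add to this density the function
$$c_0\alpha\prod_{i=1}^3\{1_{I_1}(y_i)-1_{I_0}(y_i)\}.$$
The result is nonnegative and has the same bivariate marginals, so it defines a pairwise normal vector.

On $I_1^3$ we have $\sum_ie^{y_i}\ge3.3$, and on each of the other seven boxes $\sum_ie^{y_i}\le2.86$. For small $\alpha$, the test thus rejects on $I_1^3$ and on none of the other boxes. The rejection probability increases by $c_0(\log1.1)^3\alpha$, which proves the proposition. ∎

*Proof of Proposition 3.2.* Let $D=(\chi_\nu^2/\nu)^{-\nu/2}$. Bounding the exponential factor in the $\chi^2_\nu$ density by one gives a constant $c_\nu$ such that $\mathbb P(D>y)\le c_\nu/y$ for all $y>0$, with asymptotic equality as $y\to\infty$.

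Let $V_i=(Z_i)_+^\nu$ in the one-sided case and $V_i=|Z_i|^\nu$ in the two-sided case, and put $m=EV_i$. By dominated convergence, $\mathbb P(DV_i>y)\sim c_\nu m/y$. Hence, for some constant $C_\epsilon$,
$$\frac1{P_i}\le\frac{(1+\epsilon)DV_i}{c_\nu m}+C_\epsilon .$$
The variable $\sum_iw_iV_i$ has mean $m$ and is independent of $D$. Conditioning on it gives
$$\mathbb P\Big(\sum_i\frac{w_i}{P_i}>t\Big)\le\frac{1+\epsilon}{t-C_\epsilon}\qquad(t>C_\epsilon).$$
Lemma S2(a) does not depend on the law of the p-values. Apply it, take $t=(1-2\epsilon)/\alpha$, and let $\alpha\to0$ and then $\epsilon\to0$. ∎

### S1.8. Proofs of lemmas

*Proof of Lemma S1.* The function $\min(\cdot,t)$ is subadditive on $[0,\infty)$, and
$$E\min(w_i/U_i,t)\le K\int_0^t\min(1,w_i/x)\,dx=Kw_i\{1+\log(t/w_i)\}.$$
These bounds are nonnegative, and summing them over all $i$ gives the first claim.

For the second claim, let $T_i$ have standard deviation $\sigma\in[\sigma_0,1]$. In the one-sided case, $\mathbb P\{\Phi(T_i)\le y\}\le y$ for $y\le1/2$, so this probability is at most $2y$ for all $y$. In the two-sided case, write $y=2\Phi(x)-1$ for $y<1$. A symmetric interval has the largest probability when the mean is zero, and $2\Phi-1$ is concave on $[0,\infty)$. Hence $\mathbb P(|T_i|\le x)\le2\Phi(x/\sigma)-1\le y/\sigma_0$. ∎

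*Proof of Lemma S2.* We have $Q_F(1-p)\sim(c_F/p)^r$ as $p\to0$. Since $\kappa\ge1$, it follows that $Q_F(1-\alpha/\kappa)=\{1+o(1)\}(c_F\kappa/\alpha)^r$ uniformly. Together with $\omega_i=(\kappa w_i)^r$, this gives (b).

By monotonicity, $Q_F(1-p)\le(1+\epsilon/2)(c_F/p)^r+C_\epsilon$ for all $p\in(0,1)$. Since $\sum_i\omega_i=\kappa^r\sum_iw_i^r\le\kappa^r$, the constant $C_\epsilon$ contributes $O(\alpha^r)$ to $\sum_iW_i$. This gives (a).

Finally, $F(-x)\le C_0x^{-\gamma}$ for some $C_0$ and all $x>0$. Hence $Q_F(1-p)\ge-\{C_0/(1-p)\}^r$, which gives (c). ∎

*Proof of Lemma S3.* Put $\xi_k=\min(\tilde Y_k,\eta)$ and $x_0=\{2(1+c)L\}^{1/2}$. Then $\alpha w_kh(x_0)\ge1$, and $h(x+\mu_0)\le e^{\mu_0\lambda(x_0+\mu_0)}h(x)$ for $x\le x_0$. Hence $\xi_k\le\alpha^{-o(1)}\min\{\alpha w_kh(Z_k),1\}$, and so
$$E\xi_k\le\alpha^{1-o(1)}w_k,\qquad E\,\Xi\le\alpha^{1-o(1)}.\tag{S7}$$
Since $\xi_k\le\eta$, we have $\sum_{j\ne k}\xi_j\xi_k\ge\Xi(\Xi-\eta)$, and therefore
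$$(\Xi-\eta)_+\le\eta^{-1}\sum_{j\ne k}\xi_j\xi_k.\tag{S8}$$
Each $\xi_k$ is nondecreasing in $Z_k$, and any two distinct coordinates of $Z$ have correlation at most $\rho_0$.

**Case 1: pairwise normal statistics.** By (G3), (G4) and $\xi_k\le1$, we have $E\xi_j\xi_k\le(E\xi_j\,E\xi_k)^{1/(1+\rho_0)}$ for $j\neq k$. Also $\sum_kw_k^{1/(1+\rho_0)}\le2\alpha^{-c\rho_0/(1+\rho_0)}$. By (S7) and (S8),
$$E(\Xi-\eta)_+\le\alpha^{2(1-c\rho_0)/(1+\rho_0)-o(1)}.$$
The leading exponent exceeds one exactly when $c<c_*/2$.

**Case 2: jointly normal statistics.** By (G3), it suffices to treat $Z_k=\rho_0^{1/2}V+(1-\rho_0)^{1/2}\varepsilon_k$, with $V,\varepsilon_1,\ldots,\varepsilon_{2n}$ independent standard normal. Since $c<c_*$, we can choose $\rho_0(1+c)<\theta'<\theta<1$. Put $u=(2\theta L)^{1/2}$ and $x=(2\theta'L/\rho_0)^{1/2}$.

On $\{Z_k\le x\}$ we have
$$\mathbb P(V>u\mid Z_k)\le\bar\Phi(u-\rho_0^{1/2}x)\le\alpha^{(\sqrt\theta-\sqrt{\theta'})^2}.$$
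Also $\mathbb P(Z_k>x)\le\alpha^{\theta'/\rho_0}$ and $n\le\alpha^{-c}$. Hence
$$E(\Xi\,1_{\{V>u\}})\le2\alpha^{\theta'/\rho_0-c}+\alpha^{1+(\sqrt\theta-\sqrt{\theta'})^2-o(1)}.$$

The function $m(v)=E(\Xi\mid V=v)$ is nondecreasing, so $m(u)\le E\,\Xi/\bar\Phi(u)$. By (S8) and conditional independence,
$$E\{(\Xi-\eta)_+1_{\{V\le u\}}\}\le\eta^{-1}E\{m(V)^21_{\{V\le u\}}\}\le\frac{(E\,\Xi)^2}{\eta\,\bar\Phi(u)}\le\alpha^{2-\theta-o(1)}.$$
All three exponents in the last two displays exceed one by a fixed amount, which proves the lemma. ∎
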